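\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title{Principal Eigenvalue and Torsion Function of Symmetric Markov Processes on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the conservative, strong Feller, symmetric Markov processes for which the product of the principal eigenvalue and the sup-norm of the torsion function is bounded over all open sets. The criterion is a single inequality for the square root of the free heat kernel. We use it to show that the bound passes to subordinate processes, to products, and to L\'evy processes with comparable characteristics. For every isotropic L\'evy process in dimension $d\geq2$ we prove the bound and find the best constant up to an absolute factor. For general symmetric L\'evy processes we give a counterexample.
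\end{abstract}

\section{Introduction and Results}
The torsion function $L_D$ of an open set $D$, also called its landscape function, is the mean time that a Markov process needs to leave $D$. Its supremum is at least the inverse of the principal Dirichlet eigenvalue $\lambda_D$ (see \cite{DV} for diffusions). For Brownian motion in $\R^d$ there is a converse,
\begin{equation}\label{EqT}
\lambda_D\norm{L_D}_\infty\leq K\qquad\text{for every open set $D$ with $\lambda_D>0$}
\end{equation}
(see \cite{BC,Sz,BeC}), and the best $K$ is $d/8+O(\sqrt d)$ \cite{Vo}. The inequality has been extended to isotropic stable processes \cite{GS,Pa}, to manifolds of non-negative Ricci curvature \cite{Be}, and to doubling spaces with off-diagonal heat kernel upper bounds \cite{MW,CY}. All of these results give sufficient conditions. To our knowledge it has remained open which processes satisfy \eqref{EqT}, and even whether all symmetric L\'evy processes, or all subordinate Brownian motions, do. In this article we answer these questions.

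Let $E$ be a locally compact separable metric space with a Radon measure $m$ of full support. Let $X$ be a conservative $m$-symmetric Hunt process on $E$, with semigroup $P_t$ and regular Dirichlet form $(\cE,\cF)$, as in \cite{FOT}. For a non-empty open $D\subseteq E$ with exit time $\tau_D$, and a locally bounded Borel potential $V:D\to[0,\infty)$, put
\begin{equation*}
T_tf(x):=\EE_x\left[f(X_t)\exp\left(-\int_0^tV(X_s)\,ds\right)\1_{t<\tau_D}\right].
\end{equation*}
On $L^2(D)$ we have $T_t=e^{-tH_{D,V}}$ with $H_{D,V}$ self-adjoint. The principal eigenvalue and the torsion function are
\begin{equation*}
\lambda_{D,V}:=\inf\sigma(H_{D,V}),\qquad L_{D,V}:=\int_0^\infty T_t\1\,dt.
\end{equation*}
We omit $V$ when it is zero. Norms and inner products refer to $m$. We study the best constants
\begin{equation*}
K(X):=\sup_D\lambda_D\norm{L_D}_\infty,\qquad K^*(X):=\sup_{D,V}\lambda_{D,V}\norm{L_{D,V}}_\infty,
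\end{equation*}
where the suprema run over the cases with positive principal eigenvalue.

If $X$ is strong Feller, then $P_t(x,\cdot)$ has a density $p_t(x,\cdot)$ for every $x$ and $t>0$. In that case we define
\begin{equation*}
\rho(x,t):=\ip{\sqrt{p_t(x,\cdot)}}{P_t\sqrt{p_t(x,\cdot)}}\in(0,1],\qquad \rho:=\inf_{x\in E,\,t>0}\rho(x,t).
\end{equation*}
No set or potential enters this quantity. Our first result is that it decides \eqref{EqT}.

\begin{Theorem}\label{Th1}
If $X$ is strong Feller, the conditions $K(X)<\infty$, $K^*(X)<\infty$ and $\rho>0$ are equivalent. Moreover, with an absolute constant $C$,
\begin{equation*}
\frac1{18}\ln\frac1\rho-C\leq K(X)\leq K^*(X)\leq\frac{24}{\rho}\ln\frac e\rho .
\end{equation*}
\end{Theorem}

Section 2 contains the proof. The upper bound comes from conjugating $T_t$ by the torsion function. For the lower bound we build an open set out of the heat kernel and estimate its eigenvalue with Stein's maximal theorem. Brownian motion has $\rho=(4/5)^{d/2}$, so the logarithm on the left has the right order.

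\begin{Remark}
Since $\sqrt{p_t(x,\cdot)}\geq p_t(x,\cdot)/\norm{p_t(x,\cdot)}_\infty^{1/2}$, a bounded heat kernel satisfies
\begin{equation*}
\rho(x,t)\geq p_{3t}(x,x)/\norm{p_t(x,\cdot)}_\infty .
\end{equation*}
A uniform lower bound on this ratio therefore gives \eqref{EqT}, without the metric, volume and off-diagonal hypotheses of \cite{MW,CY}. For example, every non-degenerate symmetric $\alpha$-stable process has $\rho\geq3^{-d/\alpha}$, whatever its spectral measure. In Appendix A we show that \eqref{EqT} can also hold on a group of exponential growth.
\end{Remark}

Because the criterion is both necessary and sufficient, it transfers \eqref{EqT} from one process to another.

\begin{Theorem}\label{Th2}
Let $X$ be strong Feller with $K(X)<\infty$.
\begin{itemize}
\item[i)] For every independent subordinator $S$, the process $X_S=(X_{S_t})_{t\geq0}$ satisfies $K^*(X_S)\leq96\rho^{-1}\ln(e/\rho)$.
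\item[ii)] If $Y$ is also strong Feller with $K(Y)<\infty$, the independent pair $(X,Y)$ has finite $K^*$.
\item[iii)] Suppose that $X$ and $X'$ are symmetric L\'evy processes whose Gaussian covariances and L\'evy measures satisfy $Q\leq Q'\leq\Lambda Q$ and $\nu\leq\nu'\leq\Lambda\nu$. Then $K^*(X')\leq24\Lambda\rho^{-1}\ln(e/\rho)$.
\end{itemize}
\end{Theorem}

This is proved in Section 3. Part i) already covers all subordinate Brownian motions. Under rotation invariance we can go further and determine the constant. Consider a non-constant symmetric L\'evy process in $\R^d$ that satisfies one of the conditions
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item $d\geq2$ and $X$ is isotropic,
\item $d=1$ and the L\'evy measure has a density that is non-increasing in $|y|$.
\end{enumerate}
We write $\EE_0e^{i\xi\cdot X_t}=e^{-t\psi(|\xi|)}$. We assume no scaling, moments or transition densities, and \textbf{(C1)} does not require unimodality.

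\begin{Theorem}\label{Th3}
There are absolute constants $c,C>0$ such that, under \textbf{(C1)} or \textbf{(C2)},
\begin{equation*}
c\,\sup_{r>0}\frac{\psi(\sqrt d\,r)}{\psi(r)}\leq K(X)\leq K^*(X)\leq C\,\sup_{r>0}\frac{\psi(\sqrt d\,r)}{\psi(r)} .
\end{equation*}
The lower bound already holds for the supremum over balls. In all cases $K^*(X)\leq Cd$.
\end{Theorem}

Thus Brownian motion is, up to an absolute factor, the worst isotropic process in each dimension $d\geq2$. The best constant has order $d$ for $\psi(r)=\sqrt{1+r^2}-1$. It has order $d^{\alpha/2}$, uniformly in $\alpha\in(0,2]$, for both $\psi(r)=r^\alpha$ and $\psi(r)=\ln(1+r^\alpha)$.

\begin{Remark}
The closest results are those of \cite{BL}, for a class of subordinate Brownian motions on bounded convex domains, and \cite{Pa}, which obtains the order $d^{\alpha/2}$ for stable processes on convex domains. The proof in \cite{Pa} starts from the Brownian bound, and that paper asks for a direct method giving the correct order in $d$. Ours is such a method. It does not give the leading coefficient.
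\end{Remark}

Our last result shows that symmetry alone is not enough, and that $\Lambda$ in Theorem \ref{Th2} iii) cannot be replaced by a function tending to infinity.

\begin{Theorem}\label{Th4}
Let $d\geq1$, $0<\alpha<2$, and let $g:(0,\infty)\to[1,\infty)$ tend to infinity at infinity. There is a symmetric pure jump L\'evy process in $\R^d$ with $K(X)=\infty$ whose L\'evy density $j$ satisfies
\begin{equation*}
|y|^{-d-\alpha}\leq j(y)\leq g(|y|)\,|y|^{-d-\alpha}.
\end{equation*}
\end{Theorem}

This process has bounded transition densities, so by \cite[Theorem 1.1]{KMPW} its survival probability in each domain $D$ decays at the exponential rate $\lambda_D$. What fails is the uniformity in $D$. Theorems \ref{Th3} and \ref{Th4} are proved in Section 4.

Throughout, $c$ and $C$ denote positive absolute constants, not always the same. In particular they never depend on the dimension.

\section{Heat Kernel Criterion (Proof of Theorem \ref{Th1})}
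\subsection{Upper Bound of $K^*(X)$}
Given $\lambda>0$, we call a Borel function $w:E\to[0,1]$ \emph{$\lambda$-thick} if
\begin{equation*}
\int w\eta^2\,dm\geq\frac14\norm{\eta}_2^2\qquad\text{for all $\eta\in\cF$ with }\cE(\eta)\leq\frac\lambda4\norm{\eta}_2^2 .
\end{equation*}
All our upper bounds rest on the next proposition. It does not need the strong Feller property, and it uses only that $T_t$ is a symmetric semigroup with $0\leq T_t\leq P_t$.

\begin{Proposition}\label{PrThick}
Let $\lambda,t,\delta>0$, and suppose that every $\lambda$-thick $w$ satisfies $P_tw\geq\delta$ a.e. If $\lambda_{D,V}\geq\lambda$, then
\begin{equation*}
\norm{L_{D,V}}_\infty\leq\max\{4/\lambda,\ t/\delta\}.
\end{equation*}
\end{Proposition}
\begin{proof}
By replacing $V$ with $V+\epsilon$ and letting $\epsilon\downarrow0$ at the end, we may assume that $u:=L_{D,V}$ is bounded. Let $M:=\norm{u}_\infty$ and assume $M>4/\lambda$. For all $s>0$,
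\begin{equation}\label{EqSub}
0\leq u-T_su=\int_0^sT_r\1\,dr\leq s .
\end{equation}
The measure $J(dx,dy):=m(dx)T_s(x,dy)$ is symmetric and dominated by $m(dx)P_s(x,dy)$. For $\eta\in\cF$, expanding the square gives
\begin{align*}
\ip{u\eta}{u\eta-T_s(u\eta)}&=\int u\eta^2(u-T_su)\,dm+\frac12\iint u(x)u(y)\left(\eta(x)-\eta(y)\right)^2J(dx,dy)\\
&\leq sM\norm{\eta}_2^2+M^2\ip{\eta}{\eta-P_s\eta}.
\end{align*}
(The identity is the ground state representation, used for non-local forms in \cite{FLS} and with the landscape function in \cite{ADFJM}.) The left side is at least $(1-e^{-\lambda s})\norm{u\eta}_2^2$. Dividing by $sM^2$ and letting $s\downarrow0$ we obtain
\begin{equation}\label{EqLand}
\lambda\int(u/M)^2\eta^2\,dm\leq M^{-1}\norm{\eta}_2^2+\cE(\eta).
\end{equation}

Let $w$ be a $[0,1]$-valued Borel version of $1-u/M$, so that $(u/M)^2\geq1-2w$ a.e. If $\norm{\eta}_2=1$ and $\cE(\eta)\leq\lambda/4$, then \eqref{EqLand} gives $1-2\int w\eta^2\,dm\leq1/2$. Hence $w$ is $\lambda$-thick. By the hypothesis and \eqref{EqSub},
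\begin{equation*}
\delta\leq P_tw\leq1-\frac{T_tu}{M}\leq w+\frac tM\qquad\text{a.e.}
\end{equation*}
The essential infimum of $w$ is $0$, so $M\leq t/\delta$.
\end{proof}

We record a degenerate case. If $\cE(\eta)\leq\frac\lambda4\norm{\eta}_2^2$ on all of $L^2$, then every $\lambda$-thick function is at least $1/4$ a.e. Taking $t=1/\lambda$ and $\delta=1/4$ we see that
\begin{equation}\label{EqTriv}
\cE\leq\tfrac\lambda4\norm{\cdot}_2^2\ \text{ and }\ \lambda_{D,V}\geq\lambda\quad\Longrightarrow\quad\norm{L_{D,V}}_\infty\leq4/\lambda .
\end{equation}

To apply Proposition \ref{PrThick} we place a function of low energy under the heat kernel.

\begin{Proposition}\label{PrEta}
Suppose that $X$ has transition densities and $\rho>0$. Put $\ell:=\ln(e/\rho)$. For all $x\in E$ and $t>0$ there is $\eta\in\cF$ with
\begin{equation*}
\eta^2\leq p_t(x,\cdot)\ \text{ a.e.},\qquad\norm{\eta}_2^2\geq\rho,\qquad\cE(\eta)\leq\frac{3\ell}{2t}\norm{\eta}_2^2 .
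\end{equation*}
\end{Proposition}
\begin{proof}
Let $s:=2t/3$, $f:=\sqrt{p_s(x,\cdot)}$ and $\eta:=P_{s/2}f$. Jensen's inequality and symmetry give $\eta^2\leq P_{s/2}(f^2)=p_t(x,\cdot)$. By the spectral theorem, $F(r):=\ip{f}{P_rf}$ is log-convex, and
\begin{equation*}
F(0)=1,\qquad\norm{\eta}_2^2=F(s)=\rho(x,s)\geq\rho,\qquad\cE(\eta)=-F'(s).
\end{equation*}
Log-convexity yields $-F'(s)/F(s)\leq s^{-1}\ln(1/F(s))\leq\ell/s$.
\end{proof}

It follows that every $\lambda$-thick $w$ satisfies
\begin{equation}\label{EqPw}
P_tw(x)\geq\int w\eta^2\,dm\geq\frac\rho4\qquad\text{for all $x\in E$ and $t\geq6\ell/\lambda$}.
\end{equation}
Proposition \ref{PrThick} with $\lambda=\lambda_{D,V}$ now gives $K^*(X)\leq24\ell/\rho$.

\subsection{Lower Bound of $K(X)$}
We use the following maximal inequality, valid for every symmetric Markov semigroup.

\begin{Theorem}[Chapter III, Section 3 of \cite{St}]\label{ThStein}
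For $1<p<\infty$ there is $C_p$, depending only on $p$, such that $\norm{\sup_{s\in\Sigma}|P_sf|}_p\leq C_p\norm{f}_p$ for all $f\in L^p$ and all countable $\Sigma\subset(0,\infty)$.
\end{Theorem}

Fix $x\in E$ and $t>0$, and define
\begin{equation*}
f:=\sqrt{p_t(x,\cdot)},\qquad\delta:=\sqrt{\rho(x,t)},\qquad A:=\{f>0,\ P_tf\leq\delta f\}.
\end{equation*}
When $\delta$ is small, $X_t$ is likely to lie in $A$, although $A$ is small in the spectral sense:

\begin{Proposition}\label{PrA}
$P_t\1_{A^c}(x)\leq\delta$ and $\norm{\1_AP_{t/2}}_{2\to2}\leq\sqrt\delta$.
\end{Proposition}
\begin{proof}
On $A^c$ we have $f^2\leq\delta^{-1}fP_tf$, and integrating gives the first claim. For $\phi\in L^2(A)$ and $y,z\in A$,
\begin{equation*}
2|\phi(y)\phi(z)|\leq\phi(y)^2\frac{f(z)}{f(y)}+\phi(z)^2\frac{f(y)}{f(z)}.
\end{equation*}
Integrating against $m(dy)P_t(y,dz)$ gives
\begin{equation*}
\norm{P_{t/2}\phi}_2^2=\ip{\phi}{P_t\phi}\leq\int_A\phi^2\frac{P_tf}{f}\,dm\leq\delta\norm{\phi}_2^2 .
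\end{equation*}
The second claim follows by taking adjoints.
\end{proof}

The set we test is
\begin{equation*}
D:=\bigcup_{0<s\leq t}D_s,\qquad D_s:=\{y\in E\mid P_s\1_{A^c}(y)<2\delta\}.
\end{equation*}
Each $D_s$ is open by the strong Feller property, and $x\in D_t$.

\begin{Proposition}\label{PrD}
$\norm{L_D}_\infty\geq t/2$ and $e^{-3\lambda_Dt/2}\leq C\delta^{1/3}$.
\end{Proposition}
\begin{proof}
On $\{\tau_D<t\}$ the point $X_{\tau_D}$ is outside $D$, hence outside $D_{t-\tau_D}$. The strong Markov property gives
\begin{equation*}
\delta\geq\PP_x[X_t\notin A]\geq\EE_x\left[P_{t-\tau_D}\1_{A^c}(X_{\tau_D})\1_{\tau_D<t}\right]\geq2\delta\,\PP_x[\tau_D<t].
\end{equation*}
Therefore $L_D(x)\geq t/2$. Since $P_s(x,\cdot)$ is absolutely continuous, $L_D(x)\leq s+P_sL_D(x)\leq s+\norm{L_D}_\infty$ for every $s>0$. This proves the first claim.

Write $\lambda=\lambda_D$ and fix $\epsilon>0$. Take a unit vector $\phi\in L^2(D)$ in the spectral subspace of $H_D$ for $[\lambda,\lambda+\epsilon]$, and put
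\begin{equation*}
\zeta:=\sum_{k\geq1}\frac{t^k}{k!}\left|(H_D-\lambda)^k\phi\right|,\qquad\text{so that}\quad\norm{\zeta}_2\leq e^{\epsilon t}-1 .
\end{equation*}
For each $s\in(0,t]$ the exponential series gives $|T_s\phi-e^{-\lambda s}\phi|\leq\zeta$ a.e. As $|T_s\phi|\leq P_s|\phi|$, we get
\begin{equation}\label{EqPhi}
e^{-\lambda s}|\phi|\leq\zeta+P_s|\phi|\qquad\text{a.e.}
\end{equation}
The choice $s=t/2$ and Proposition \ref{PrA} show that
\begin{equation}\label{EqPhiA}
\norm{\1_A\phi}_2\leq e^{\lambda t/2}\left(\norm{\zeta}_2+\sqrt\delta\right).
\end{equation}

By the Lindel\"of property, $D=\bigcup_{s\in\Sigma}D_s$ for a countable $\Sigma\subset(0,t]$. Write $P^*v:=\sup_{s\in\Sigma}P_sv$. On $D_s$, H\"older's inequality gives $P_s(\1_{A^c}|\phi|)\leq(2\delta)^{1/3}(P_s|\phi|^{3/2})^{2/3}$. Inserting this in \eqref{EqPhi} we find
\begin{equation*}
e^{-\lambda t}|\phi|\leq\zeta+P^*(\1_A|\phi|)+(2\delta)^{1/3}\left(P^*|\phi|^{3/2}\right)^{2/3}\qquad\text{a.e. on $D$}.
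\end{equation*}
We take $L^2$ norms and apply Theorem \ref{ThStein} with $p=2$ and $p=4/3$. With \eqref{EqPhiA}, and after letting $\epsilon\downarrow0$, this leads to
\begin{equation*}
e^{-\lambda t}\leq Ce^{\lambda t/2}\delta^{1/2}+C\delta^{1/3}\leq Ce^{\lambda t/2}\delta^{1/3}.\qedhere
\end{equation*}
\end{proof}

Proposition \ref{PrD} gives $\lambda_Dt/2\geq\frac1{18}\ln(1/\rho(x,t))-C$. When the right side is positive, $\lambda_D>0$ and $K(X)\geq\lambda_Dt/2$. Taking the supremum over $x$ and $t$ completes the proof of Theorem \ref{Th1}.

\section{Stability (Proof of Theorem \ref{Th2})}
By Theorem \ref{Th1} we have $\rho>0$. We keep the notation $\ell=\ln(e/\rho)$.

For i), let $\EE e^{-zS_t}=e^{-t\Phi(z)}$. The function $\Phi$ is continuous, non-decreasing and concave, with $\Phi(0)=0$. If $P_t=e^{-tH}$, then $X_S$ has semigroup $\EE P_{S_t}=e^{-t\Phi(H)}$. By Jensen's inequality its form satisfies $\cE^\Phi(\eta)\leq\Phi(\cE(\eta))$ for unit vectors $\eta\in\cF$.

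Fix $\lambda>0$. If $\Phi\leq\lambda/4$ everywhere, we apply \eqref{EqTriv}. Otherwise we choose $s_0$ with $\Phi(3\ell/(2s_0))=\lambda/4$. Let $w$ be $\lambda$-thick for $X_S$. For $s\geq s_0$, the function given by Proposition \ref{PrEta} at time $s$ has $\cE^\Phi(\eta)\leq\frac\lambda4\norm{\eta}_2^2$. Hence $P_sw\geq\rho/4$ for all $s\geq s_0$.

Put $t:=2/\Phi(1/s_0)$. Concavity gives $t\leq12\ell/\lambda$, and Markov's inequality gives
\begin{equation*}
\PP[S_t<s_0]\leq e\,\EE e^{-S_t/s_0}=e^{-1}.
\end{equation*}
Thus $\EE P_{S_t}w\geq\rho/8$, and Proposition \ref{PrThick} yields $K^*(X_S)\leq96\ell/\rho$.

For ii), the transition density of the pair is a product, so $\rho_{(X,Y)}((x,y),t)=\rho_X(x,t)\rho_Y(y,t)$. This is bounded away from zero. Subsection 2.1 applies, since it used only the existence of densities.

For iii), we have $\cE'\leq\Lambda\cE$, so a function $w$ that is $\lambda$-thick for $X'$ is $(\lambda/\Lambda)$-thick for $X$. By \eqref{EqPw}, $P_tw\geq\rho/4$ everywhere for $t=6\Lambda\ell/\lambda$. In law, $X'$ is the sum of $X$ and an independent L\'evy process, so $P'_tw$ is an average of translates of $P_tw$. Hence $P_t'w\geq\rho/4$, and we conclude with Proposition \ref{PrThick}.

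\section{L\'evy Processes}
We first collect two estimates under \textbf{(C1)} or \textbf{(C2)}. Estimates of this kind are classical with constants depending on $d$ (see \cite{Pr,BGR}), but we need absolute constants. Write
\begin{equation*}
\psi(r)=\sigma^2r^2+\int(1-\cos(ry_1))\,\nu(dy),\qquad h(r):=\sigma^2r^2+\int\min\left\{1,\frac{r^2|y|^2}{d}\right\}\nu(dy).
\end{equation*}
The function $h$ is continuous and non-decreasing, $h(0)=0$, and $s\mapsto h(\sqrt s)$ is concave. In particular
\begin{equation}\label{EqScale}
h(r)\leq h(ar)\leq a^2h(r),\qquad a\geq1 .
\end{equation}
With the unitary Fourier transform, $\cE(\eta)=\int\psi(|\xi|)|\hat\eta(\xi)|^2\,d\xi$. We will also use that the unit ball has volume $\omega_d\leq(2\pi e/d)^{d/2}$.

\begin{Proposition}\label{PrH}
$ch\leq\psi\leq2h$.
\end{Proposition}
\begin{proof}
Let $\theta$ be uniform on the unit sphere. The upper bound follows from $\EE[1-\cos(u\theta_1)]\leq\min\{2,u^2/(2d)\}$.

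Under \textbf{(C1)}, put $\varrho:=(\theta_1^2+\theta_2^2)^{1/2}$. Then $\EE\cos(u\theta_1)=\EE J_0(u\varrho)$, where the Bessel function satisfies $1-J_0(v)\geq c\min\{1,v^2\}$. Moreover $\PP[\varrho^2\geq1/d]=(1-1/d)^{(d-2)/2}\geq e^{-1/2}$. Hence $\EE[1-\cos(u\theta_1)]\geq c\min\{1,u^2/d\}$, and we integrate this at $u=r|y|$.

Under \textbf{(C2)}, $\nu$ is a mixture of uniform laws on intervals $[-u,u]$. It suffices to use $1-\sin(ru)/(ru)\geq c\min\{1,r^2u^2\}$.
\end{proof}

\begin{Proposition}\label{PrTail}
Let $t,R>0$.
\begin{itemize}
\item[i)] $\PP_0[|X_t|\geq R]\leq Ct\,h(\sqrt d/R)$.
\item[ii)] If $t\,h(\sqrt d/R)\geq C$, then $\PP_0[|X_t|\geq R]\geq1/2$.
\end{itemize}
\end{Proposition}
\begin{proof}
For a standard Gaussian vector $G$ in $\R^d$ we have
\begin{equation*}
\EE_0e^{-|X_t|^2/(2R^2)}=\EE e^{-t\psi(|G|/R)}.
\end{equation*}
By Proposition \ref{PrH} and Jensen's inequality,
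\begin{equation*}
(1-e^{-1/2})\PP_0[|X_t|\geq R]\leq t\,\EE\psi(|G|/R)\leq2t\,h(\sqrt d/R),
\end{equation*}
which is i). Bounding the Gaussian density by $(2\pi)^{-d/2}$ gives $\PP[|G|\leq\sqrt d/12]\leq(\sqrt e/12)^d$. Together with Proposition \ref{PrH} and \eqref{EqScale}, this implies
\begin{equation*}
\PP_0[|X_t|<R]\leq\sqrt e\,\EE e^{-t\psi(|G|/R)}\leq\frac e{12}+\sqrt e\,e^{-ct\,h(\sqrt d/R)}.
\end{equation*}
Since $e/12<1/4$, ii) follows.
\end{proof}

By Proposition \ref{PrH} it is enough to prove Theorem \ref{Th3} with $h$ in place of $\psi$. The bound $K^*(X)\leq Cd$ then follows from \eqref{EqScale}.

\subsection{Proof of Theorem \ref{Th3}, Upper Bound}
Let $\lambda=\lambda_{D,V}>0$. If $h<\lambda/128$ everywhere, then $\psi\leq\lambda/4$ and \eqref{EqTriv} applies. Otherwise we fix $r>0$ with
\begin{equation*}
h(\sqrt d\,r)=\lambda/128 .
\end{equation*}
Let $w$ be $\lambda$-thick and $x\in\R^d$. We denote by $\bar w(s)$ the mean of $w$ over the sphere of center $x$ and radius $s$. Testing on thin annuli gives:

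\begin{Proposition}\label{PrAnn}
If $I\subset[\sqrt d/r,\infty)$ is a bounded interval with $|I|\geq1/r$, then $\int_I\bar w\,ds\geq|I|/16$.
\end{Proposition}
\begin{proof}
For $R\geq\sqrt d/r$ let $f(s):=\sin(\pi r(s-R))\1_{[R,R+1/r]}(s)$. Let $\eta(z)$ be the multiple of $|z-x|^{-(d-1)/2}f(|z-x|)$ with unit $L^2$ norm. Polar coordinates and an integration by parts give
\begin{equation*}
\norm{\nabla\eta}_2^2=2r\int_R^{R+1/r}\left(f'(s)^2+\frac{(d-1)(d-3)}{4s^2}f(s)^2\right)ds\leq\left(\pi^2+\frac d4\right)r^2\leq16dr^2 .
\end{equation*}
By Proposition \ref{PrH}, Jensen's inequality and \eqref{EqScale},
\begin{equation*}
\cE(\eta)\leq2h(\norm{\nabla\eta}_2)\leq32h(\sqrt d\,r)=\lambda/4 .
\end{equation*}
Thickness now gives $2r\int\bar wf^2\,ds\geq1/4$, so $\int_R^{R+1/r}\bar w\,ds\geq1/(8r)$. Finally, $I$ contains $\lfloor r|I|\rfloor\geq r|I|/2$ non-overlapping intervals of length $1/r$.
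\end{proof}

By Proposition \ref{PrTail} ii) and \eqref{EqScale}, there is a time $t=C/h(r)$ with
\begin{equation}\label{EqFar}
\PP_0\left[|X_t|\geq2\sqrt d/r\right]\geq1/2 .
\end{equation}

Assume \textbf{(C1)}. The law of $|X_t|$ may have atoms, but adding a second increment spreads it out. Write $X_{2t}=Z+Z'$ with $Z,Z'$ independent copies of $X_t$, and condition on $a:=\max\{|Z|,|Z'|\}$ and $b:=\min\{|Z|,|Z'|\}$. With probability at least $1/4$ we have $b\geq2\sqrt d/r$, and we work on this event. By isotropy, $|X_{2t}|$ has the conditional law of $s(\theta_1)$, where $\theta$ is uniform on the sphere and
\begin{equation*}
s(u):=\sqrt{a^2+b^2+2abu}.
\end{equation*}
On $[0,d^{-1/2}]$ the density of $\theta_1$ satisfies
\begin{equation*}
\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}(1-u^2)^{(d-3)/2}\geq c\sqrt d .
\end{equation*}
On the same interval $a\leq s\leq2a$, so $b/2\leq s'\leq b$. Its image under $s$ is therefore an interval $I\subset[\sqrt d/r,\infty)$ with $|I|\geq b/(2\sqrt d)\geq1/r$. A change of variables and Proposition \ref{PrAnn} give
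\begin{equation*}
\EE\,\bar w(s(\theta_1))\geq\frac{c\sqrt d}{b}\int_I\bar w\,ds\geq\frac c{32}.
\end{equation*}
Removing the conditioning, we get $P_{2t}w(x)=\EE_0\bar w(|X_{2t}|)\geq c$.

Assume \textbf{(C2)}. A symmetric L\'evy process with a unimodal L\'evy density has unimodal marginals \cite{Wa}. So $|X_t|$ has the law of $UY$, with $U$ uniform on $[0,1]$ and independent of $Y\geq0$. By \eqref{EqFar}, $\PP[Y\geq2/r]\geq1/2$. On that event Proposition \ref{PrAnn} applies to $I=[Y/2,Y]$. Hence $P_tw(x)=\EE\bar w(UY)\geq1/64$.

In both cases $x$ was arbitrary, and Proposition \ref{PrThick} gives
\begin{equation*}
\lambda_{D,V}\norm{L_{D,V}}_\infty\leq\max\left\{4,\frac{C\lambda}{h(r)}\right\}\leq C\,\frac{h(\sqrt d\,r)}{h(r)}.
\end{equation*}

\subsection{Proof of Theorem \ref{Th3}, Lower Bound}
Fix $r>0$ and let $B:=B(0,R)$ with $R:=\sqrt d/r$. If $\eta$ vanishes outside $B$ and $\norm{\eta}_2=1$, then $|\hat\eta|^2\leq(2\pi)^{-d}\omega_dR^d$. For $k:=d/(2eR)$ this implies
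\begin{equation*}
\int_{|\xi|\leq k}|\hat\eta|^2\,d\xi\leq(2\pi)^{-d}\omega_d^2(kR)^d\leq\left(\frac{ekR}{d}\right)^d\leq\frac12 .
\end{equation*}
Therefore $\lambda_B\geq\frac12\inf_{s\geq k}\psi(s)\geq c\,h(\sqrt d\,r)$.

For $|x|<R/2$, L\'evy's maximal inequality and Proposition \ref{PrTail} i) give
\begin{equation*}
\PP_x[\tau_B\leq t]\leq2\,\PP_0[|X_t|\geq R/2]\leq Ct\,h(r).
\end{equation*}
Choosing $t$ so that the right side equals $1/2$, we obtain $\norm{L_B}_\infty\geq c/h(r)$. The product of the two estimates finishes the proof of Theorem \ref{Th3}.

\subsection{Proof of Theorem \ref{Th4}}
We perturb a stable process so that, on a sparse sequence of scales, it imitates a simple random walk of higher and higher dimension.

Fix $n\geq1$ and let $N:=8n$. Choose $b_1,\dots,b_N\in[2,3]$ linearly independent over $\mathbb{Q}$, and define the injective map $\iota(k):=(\sum_ik_ib_i)e_1$ from $\Z^N$ to $\R^d$. Take $\delta_n\in(0,1)$ so small that the balls $B(\iota(k),2\delta_n)$ with $\norm{k}_1\leq n+1$ are disjoint. Put
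\begin{equation*}
A_n:=\{k\in\Z^N\mid\norm{k}_1\leq n\},\qquad\Omega_n:=\bigcup_{k\in A_n}B(\iota(k),\delta_n).
\end{equation*}
Let $\mu_n$ be the uniform law on $\{\pm b_ie_1\}_{i\leq N}$, and $\beta_n$ the uniform law on $B(0,\delta_n/(3n))$.

\begin{Proposition}\label{PrWalk}
$\ip{f}{\mu_n*\beta_n*f}\leq\frac12\norm{f}_2^2$ for all $f\in L^2(\Omega_n)$.
\end{Proposition}
\begin{proof}
Both $f$ and $\beta_n*f$ vanish outside $\Omega^+:=\bigcup_{k\in A_n}B(\iota(k),2\delta_n)$, and $\norm{\beta_n*f}_2\leq\norm{f}_2$. Identify $L^2(\Omega^+)$ with $\ell^2(A_n)\otimes L^2(B(0,2\delta_n))$. By the choice of $\delta_n$, convolution with $\mu_n$ compresses to $\frac1{2N}(W+W^*)\otimes\mathrm{Id}$. Here $W(k,k')=1$ if $k'$ is a neighbor of $k$ with $\norm{k'}_1<\norm{k}_1$, and $W(k,k')=0$ otherwise.

A point of $A_n$ has at most $n$ non-zero coordinates, so the row sums of $W$ are at most $n$. The column sums are at most $2N$. Hence $\norm{W}\leq\sqrt{2nN}=N/2$.
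\end{proof}

Let $Y$ be the stable process with L\'evy density $|y|^{-d-\alpha}$, started at $0$. Choose $\epsilon_n>0$ with $\PP[\sup_{s\leq\epsilon_n}|Y_s|\geq\delta_n/6]\leq1/8$. For a radius $R_n$, put
\begin{equation*}
t_n:=\epsilon_nR_n^\alpha,\qquad q_n:=\frac n{2t_n}.
\end{equation*}
Let $Z^n$ be the compound Poisson process with rate $q_n$ whose jump law is $\mu_n*\beta_n$ dilated by $R_n$. We take all these processes independent. The L\'evy density of $Z^n$ vanishes outside $\{R_n\leq|y|\leq4R_n\}$, and it is at most $\kappa_n|y|^{-d-\alpha}$ for a number $\kappa_n$ that does not depend on $R_n$.

We choose the $R_n$ inductively, so large that
\begin{itemize}
\item[a)] $R_n>4R_{n-1}$, and $g\geq1+\kappa_n$ on $[R_n,\infty)$,
\item[b)] $q_nt_i\leq2^{-n-3}$ for all $i<n$,
\item[c)] $\PP\left[\sup_{s\leq t_n}\left|\sum_{i<n}Z_s^i\right|\geq\delta_nR_n/6\right]\leq1/8$.
\end{itemize}
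Condition c) can be met by Doob's inequality, because $\sum_{i<n}Z^i$ is a square integrable martingale and $t_n/R_n^2\to0$ as $R_n\to\infty$. By b) the rates $q_n$ are summable. By a), the process $X:=Y+\sum_nZ^n$ has a L\'evy density with the required bounds.

Let $D_n:=R_n\Omega_n$. The form of $X$ dominates that of $Z^n$, so Proposition \ref{PrWalk} gives $\lambda_{D_n}\geq q_n/2$.

Now consider four events on the time interval $[0,t_n]$: $Z^n$ jumps at most $n$ times; $|Y|$ stays below $\delta_nR_n/6$; $|\sum_{i<n}Z^i|$ stays below $\delta_nR_n/6$; and no $Z^i$ with $i>n$ jumps. The first fails with probability at most $1/2$, by Markov's inequality. The others fail with probability at most $1/8$ each, by scaling, c) and b) respectively. So all four hold with probability at least $1/8$.

In that case, from any starting point $|x|<\delta_nR_n/3$, the distance of $X_s$ to $R_n\iota(A_n)$ remains less than
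\begin{equation*}
\left(\frac13+\frac16+\frac16+n\cdot\frac1{3n}\right)\delta_nR_n=\delta_nR_n,
\end{equation*}
so $X$ stays in $D_n$ up to time $t_n$. Hence $\norm{L_{D_n}}_\infty\geq t_n/8$, and
\begin{equation*}
\lambda_{D_n}\norm{L_{D_n}}_\infty\geq\frac{q_nt_n}{16}=\frac n{32}\xrightarrow[n\to\infty]{}\infty .
\end{equation*}

\appendix
\section{A Group of Exponential Growth}
An element of the lamplighter group $\Z_2\wr\Z$ is a pair $(F,z)$, where the finite set $F\subset\Z$ records the lit lamps and $z\in\Z$ is the cursor. Let $X$ be the walk that, at rate $1$, randomizes the lamp at the cursor, moves the cursor to a uniformly chosen neighbor, and randomizes the lamp there.

\begin{Proposition}
$K^*(X)<\infty$.
\end{Proposition}
\begin{proof}
Since $\cE\leq2\norm{\cdot}_2^2$, by \eqref{EqTriv} we only need to consider $0<\lambda<8$. Let $r:=\lceil3/\sqrt\lambda\rceil\leq6/\sqrt\lambda$. For a finite integer interval $I\supseteq[-2r,2r]\cap\Z$ define the unit vector
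\begin{equation*}
\eta_I(F,z):=\left(r2^{\#I}\right)^{-1/2}\cos\left(\frac{\pi z}{2r}\right)\1_{|z|<r}\1_{F\subseteq I}.
\end{equation*}
A step from the support of $\eta_I$ preserves the condition $F\subseteq I$. Hence $\cE(\eta_I)=1-\cos(\pi/(2r))\leq\lambda/4$.

Start from the identity $o=(\emptyset,0)$. Let $q(I)$ be the probability that at time $r^2$ the cursor lies in $[-r,r]$ and has range $I$. By Donsker's theorem, the sum of $q(I)$ over the intervals above is at least $c$.

From any $y\in[-r,r]$, the cursor stays in $[-2r,2r]$ for a time $r^2$ and ends at a given $z\in[-r,r]$ with probability at least $c/r$. Indeed, by its sine expansion, $r$ times this probability is uniformly approximated as $r\to\infty$ by the Dirichlet heat kernel of $(-2,2)$ at time $1$ and points $y/r,z/r$. In both estimates, the finitely many small values of $r$ are covered by positivity.

Given a path of the cursor with range $I$, the set $F$ is a uniform subset of $I$. Therefore
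\begin{equation*}
p_{2r^2}(o,\cdot)\geq c\sum_Iq(I)\,\eta_I^2 .
\end{equation*}
Every $\lambda$-thick $w$ thus satisfies $P_{2r^2}w(o)\geq c$, and by left invariance the same holds at every point. Proposition \ref{PrThick} gives $\norm{L_{D,V}}_\infty\leq C/\lambda$ whenever $\lambda_{D,V}\geq\lambda$.
\end{proof}

\end{document}
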